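\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ad}{ad}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\lra{\longrightarrow}

\begin{document}

\title[Integer torsion in local cohomology]
{Integer torsion in the local cohomology of graded singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 13D45, 13N10, 13A35; Secondary 14B05, 14F06}

\keywords{Local cohomology module, associated prime ideal, integer torsion,
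differential operator, rational singularity, complete intersection}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

Let $R=\bigoplus_{j\geq 0}R_j$ be a finitely generated flat graded algebra
over $R_0=\Z[1/N]$. This paper is about the way in which the singularity of $R$
decides whether local cohomology modules have finitely many associated primes.

C. Huneke \cite{Hu} asked whether they always do. A. Singh \cite{Si} showed that
they do not: the module
$$H^3_{(U,V,W)}\big(\Z[X,Y,Z,U,V,W]/(XU+YV+ZW)\big)$$
has $p$-torsion for every prime number $p$. M. Katzman and R. Y. Sharp
\cite{KS} analysed how this module depends on the characteristic. They also
discussed two weaker finiteness properties, namely the absence of asymptotic gaps
and the finiteness of the set of minimal primes. Both are now known to fail
\cite{CH,BM}. On the other hand, Huneke's question has an affirmative answer for
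smooth $\Z$-algebras \cite{BBLSZ} and for their direct summands \cite{NB}. One
would therefore like to know for which singularities the answer is affirmative.
We shall show that Singh's phenomenon is the rule, and in several classes of
rings we shall find all the exceptions.

In \S\S\ref{s1}--\ref{s3} we assume that $R_\C:=R\otimes\C$ is a Gorenstein
isolated singularity of dimension $n\geq2$, and we study the module
$H^{n+1}_\Delta(R\otimes R)$, where $\Delta$ is the ideal of the diagonal. When
$R$ is a hypersurface, $\Delta$ has $n+1$ generators, so this is a top local
cohomology module. The main result (Theorem \ref{main}) is that \emph{this
module has $p$-torsion for all but finitely many $p$, unless $R_\C$ is a rational
singularity and is a simple module over its ring of differential operators}.
In particular, there are infinitely many associated primes whenever the
$a$-invariant of $R_\C$ is non-negative.

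In \S\ref{s3} we obtain a classification (Theorem \ref{class}). \emph{If $R_\C$
has dimension two, or is a standard graded complete intersection, then Huneke's
question has an affirmative answer for $R\otimes R$, after inversion of a suitable
integer, exactly when $R_\C$ is a polynomial ring, a Kleinian singularity, or
$\C[x,y,z,w]/(xy-zw)$.} The same list answers, for these rings, the question of
when all differential operators modulo almost all $p$ lift to characteristic
zero.

Singh's ring is the symmetric algebra of a module which defines a non-split
vector bundle of rank two on the projective plane. In \S\ref{s4} we show that
nothing more is needed: \emph{a bundle of rank two on $\PP^m$, $m\geq2$, splits
if and only if Huneke's question has an affirmative answer for its symmetric
algebra} (again after inversion of an integer; see Theorem \ref{bundle}).

The link between integer torsion and the lifting of differential operators is
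due to K. E. Smith and M. Van den Bergh \cite{SV} and J. Jeffries \cite{J}. So
far as we know, failure of lifting had been established only for particular
rings: for the cubic cone by Smith \cite{Sm} and Jeffries \cite{J}, using
\cite{BGG}, and for determinantal and Pfaffian hypersurfaces by Jeffries and
Singh \cite{JS}. We follow \cite{J,JS} in testing the Frobenius trace, and
D. Mallory \cite{M} in relating operators on a cone to symmetric powers of a
tangent bundle. The new step is a strict inequality between the order and the
degree of a differential operator in characteristic zero (Proposition
\ref{ineq}), which the Frobenius trace just fails to satisfy.

\section{\bf The local cohomology of the diagonal}\label{s1}

Until the end of \S\ref{s3}, $A$ will denote $\Z[1/N]$, and $R$ will be as in the
Introduction. Thus $R_\C$ is a Gorenstein domain of dimension $n\geq2$ which is
regular away from its irrelevant ideal. We put $d:=n-1$, and we arrange that the
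degrees occurring in $R$ have greatest common divisor $1$. Let $a$ be the
$a$-invariant, so that $\omega_{R_\C}\cong R_\C(a)$. Recall that $R_\C$ has
rational singularities if and only if $a<0$ \cite{W}.

We are free to replace $N$ by a multiple. We therefore assume that $R$ is
Gorenstein, that $U:=\Spec R\setminus V(R_+)$ is smooth over $A$ with trivial
canonical bundle, and that each $R/pR$ with $p\nmid N$ is a normal Gorenstein
domain of dimension $n$ and $a$-invariant $a$. The letter $p$ will denote a
prime not dividing $N$.

We write $D(R)$ for the ring of Grothendieck differential operators on $R$ over
$A$, and we use similar notation after a change of base. This ring is graded, and
its formation commutes with flat base change. We say that $R_\C$ is
\emph{$D$-simple} if it is a simple $D(R_\C)$-module. Let $\Delta$ be the kernel
of the multiplication map $R\otimes_AR\to R$. The first lemma follows from
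\cite{SV,J}; we include a proof for convenience.

\begin{lem}\label{torsion}
The cokernel of the reduction map $D(R)\to D(R/pR)$ is isomorphic to the
submodule of $H^{n+1}_\Delta(R\otimes_AR)$ annihilated by $p$.
\end{lem}

\begin{proof}
Let $B$ be $A$ or $\F_p$, put $E_B:=R\otimes_AR\otimes_AB$, and let
$\mathfrak M$ be the irrelevant ideal of $E_B$. Since $E_B$ is Cohen--Macaulay,
$H^i_{\mathfrak M}(E_B)=0$ for $i<2n$, and in particular for $i=n,n+1$. Hence
$H^n_\Delta(E_B)$ is unchanged if we remove $V(\mathfrak M)$. What remains of
$V(\Delta)$ is the diagonal of $U_B\times U_B$, which is regularly embedded of
codimension $n$. Thus
$$H^n_\Delta(E_B)=\Gamma\big(U_B,\mathcal H^n_\Delta(\cO_{U_B\times U_B})\big).$$
By the Grothendieck--Sato formula for smooth schemes, the sheaf on the right is
the sheaf of differential operators from $\omega_{U_B}$ to $\cO_{U_B}$. Now
$\omega_U$ is trivial and $\Gamma(U_B,\cO)=R\otimes B$. We obtain isomorphisms
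$H^n_\Delta(E_B)\cong D(R\otimes B)$ which are compatible with reduction modulo
$p$. The lemma follows from the long exact sequence induced by
$0\to E_A\xrightarrow{p}E_A\to E_{\F_p}\to0$.
\end{proof}

A module with non-zero $p$-torsion has an associated prime containing $p$. So a
module with $p$-torsion for infinitely many $p$ has infinitely many associated
primes.

\begin{defi}
Let $B$ be $\C$ or $\F_p$, and let $K$ be the field of fractions of
$R\otimes B$. Let $K_0\subset K$ be the subfield formed by the quotients of
homogeneous elements of equal degree. Each $P\in D(R\otimes B)$ extends uniquely
to a differential operator on $K$. The \emph{horizontal order} of $P$ is the
least $k\geq0$ such that
$$(\ad g_0)(\ad g_1)\cdots(\ad g_k)P=0\quad\text{for all }g_0,\dots,g_k\in K_0,$$
where $(\ad g)P:=gP-Pg$.
\end{defi}

\begin{lem}\label{trace}
There is a homogeneous $\Phi\in D(R/pR)$ of degree $(p-1)a$ whose horizontal
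order is at least $d(p-1)$.
\end{lem}

\begin{proof}
Put $\bar R:=R/pR$, and give the subring $\bar R^p$ the induced grading, so that
its canonical module is $\bar R^p(pa)$. By duality,
$\Hom_{\bar R^p}(\bar R,\bar R^p)\cong\bar R(a-pa)$. Let $\Phi$ be a homogeneous
generator of this module (the Frobenius trace), regarded as a map
$\bar R\to\bar R$. It has degree $(p-1)a$, and it is a differential operator
because it is $\bar R^p$-linear.

We have $K=K_0(y_0)$ with $y_0$ homogeneous of degree $1$. Choose a $p$-basis
$y_1,\dots,y_d$ of $K_0$. Then $y_0,\dots,y_d$ is a $p$-basis of $K$, and
$$K\otimes_{K^p}K=K[u_0,\dots,u_d]/(u_0^p,\dots,u_d^p),\qquad
u_i:=y_i\otimes1-1\otimes y_i.$$
As $\Phi$ spans the one-dimensional $K$-space $\Hom_{K^p}(K,K^p)$, it generates
$\End_{K^p}(K)$ over $K\otimes_{K^p}K$. By a comparison of dimensions, it is a
free generator. Since $u_i$ acts as $\ad y_i$, we conclude that
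$(\ad y_1)^{p-1}\cdots(\ad y_d)^{p-1}\Phi\neq0$.
\end{proof}

\section{\bf Differential operators in characteristic zero}\label{s2}

The quotient $X:=[U_\C/\C^*]$ is a compact effective complex orbifold of
dimension $d$. It carries a positive orbifold line bundle $L$ such that
$(R_\C)_\nu=H^0(X,L^\nu)$ for all $\nu$, and $K_X\cong L^a$. When $R$ is standard
graded, $X$ is the manifold $\Proj R_\C$ and $L=\cO_X(1)$. All local calculations
below take place in uniformizing charts.

Let $P\in D(R_\C)$ be non-zero and homogeneous of degree $j$. For each
$\nu\in\Z$, it induces a differential operator $P_\nu:L^\nu\to L^{\nu+j}$ on $X$.
Local coordinates $y_1,\dots,y_d$ on $X$ and a local frame $t$ of $L$ together
give coordinates on $U_\C$. In these,
$P=t^j\sum_\alpha c_\alpha(y,t\partial_t)\partial_y^\alpha$, where the sum is
finite and each $c_\alpha$ is a polynomial in its last argument. Therefore the
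operator
$$Q_t(\nu):=t^{-\nu}P_\nu t^\nu
=t^j\sum_\alpha c_\alpha(y,\nu)\partial_y^\alpha:\cO\lra L^j$$
depends polynomially on $\nu$. The horizontal order $k$ of $P$ is the largest
$|\alpha|$ which occurs, that is, the largest of the orders of the $P_\nu$. The
symbols of order $k$ of the $P_\nu$ are the values of a non-zero polynomial in
$\nu$ with coefficients in $H^0(X,\Sym^kT_X\otimes L^j)$. Let $s$ be the degree
of this polynomial, and let
\begin{equation}\label{tau}
0\neq\tau\in H^0(X,\Sym^kT_X\otimes L^j)
\end{equation}
be its leading coefficient. We regard $\tau$ as a form of degree $k$ in the
cotangent variables $\xi_1,\dots,\xi_d$. For a $(1,0)$-form
$\beta=\sum\beta_idy_i$ we put
$\iota_\beta\tau:=\sum\beta_i\,\partial\tau/\partial\xi_i$.

Bochner's method alone gives the weak form of the next inequality. It is the
strictness that we need. This comes from an obstruction of the kind used by
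Hitchin \cite{Hi} for operators of order two.

\begin{prop}\label{ineq}
Suppose that $a\geq0$. If $P\in D(R_\C)$ is homogeneous of degree $j$ and has
horizontal order $k\geq1$, then $ka<dj$.
\end{prop}

\begin{proof}
Suppose that $ka\geq dj$. We have $K_X\cong L^a$ with $a\geq0$. By the theorems
of Aubin and Yau, which hold for compact effective orbifolds \cite{F}, there is a
K\"ahler form
$$\omega=\sqrt{-1}\sum g_{i\bar l}\,dy_i\wedge d\bar y_l\in2\pi c_1(L)
\quad\text{with}\quad\operatorname{Ric}\omega=-a\omega.$$
Give $L$ a Hermitian metric with curvature form $\omega$, so that
$\partial_i\partial_{\bar l}\log|t|^2=-g_{i\bar l}$ for each holomorphic frame
$t$. The mean curvatures of $T_X$ and $L$ are the scalars $-a$ and $d$. Hence
that of $\Sym^kT_X\otimes L^j$ is $dj-ka\leq0$. Integration of Bochner's formula
(see \cite[Ch.~III, \S1]{Ko}) gives
$$\int_X|\nabla\tau|^2\,\omega^d=(dj-ka)\int_X|\tau|^2\,\omega^d\leq0.$$
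Thus $\tau$ is parallel.

The coefficient of $\nu^{s+1}$ in $Q_t(\nu)$ is an operator of order at most
$k-1$. Let $\rho_t$ be its symbol of order $k-1$; this is a local holomorphic
section of $\Sym^{k-1}T_X\otimes L^j$. If $t'=e^ut$ is another frame, then,
modulo operators of order at most $k-2$,
$$Q_{t'}(\nu)=e^{-\nu u}Q_t(\nu)e^{\nu u}\equiv Q_t(\nu)+\nu\,[Q_t(\nu),u].$$
On comparing the coefficients of $\nu^{s+1}$, we find that
$\rho_{t'}=\rho_t+\iota_{du}\tau$. Also
$\partial\log|t'|^2=\partial\log|t|^2+du$. It follows that
$$\rho:=\rho_t-\iota_{\partial\log|t|^2}\,\tau$$
does not depend on $t$, and so is a global smooth section. We have
$$\bar\partial\rho=\gamma:=\sum_{i,l}g_{i\bar l}\,
\frac{\partial\tau}{\partial\xi_i}\,d\bar y_l.$$
The form $\gamma$ is a contraction of parallel tensors. Hence it is parallel, and
$\bar\partial^*\gamma=0$. Therefore
$\|\gamma\|^2=\langle\rho,\bar\partial^*\gamma\rangle=0$. As $(g_{i\bar l})$ is
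invertible, all the $\partial\tau/\partial\xi_i$ vanish. Since $\tau$ is a form of
degree $k\geq1$, this contradicts (\ref{tau}).
\end{proof}

\begin{thm}\label{main}
Suppose that $R_\C$ does not have rational singularities, or that it is not
$D$-simple. Then, for all but finitely many primes $p$, the map
$D(R)\to D(R/pR)$ is not surjective, and $H^{n+1}_\Delta(R\otimes_AR)$ has
non-zero $p$-torsion. In particular, this module has infinitely many associated
primes.
\end{thm}

\begin{proof}
By Lemma \ref{torsion}, it is enough to show that the map is not surjective.

Assume first that $a\geq0$. Suppose that the operator $\Phi$ of Lemma
\ref{trace} is the reduction of some $P\in D(R)$. We can take $P$ to be
homogeneous of degree $(p-1)a$. By Proposition \ref{ineq}, its horizontal order
over $\C$ is less than $d(p-1)$; notice that this holds when $a=0$ as well as
when $a>0$.

Write the elements $y_1,\dots,y_d$ in the proof of Lemma \ref{trace} as
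$r_1/r_0,\dots,r_d/r_0$, with $r_0,\dots,r_d\in R/pR$ homogeneous of one degree.
Lift the $r_i$ to homogeneous elements $\tilde r_i\in R$, and put
$\tilde y_i:=\tilde r_i/\tilde r_0$. The operator
$$(\ad\tilde y_1)^{p-1}\cdots(\ad\tilde y_d)^{p-1}P$$
on the flat $A$-algebra $R[1/\tilde r_0]$ vanishes over $\C$, and so it is zero.
Its reduction modulo $p$ was shown to be non-zero in the proof of Lemma
\ref{trace}. This is a contradiction.

Now assume that $a<0$, so that $R_\C$ has rational singularities. For all large
$p$, the ring $R/pR$ is then $F$-rational \cite{Ha,MS}; being Gorenstein, it is
strongly $F$-regular. Suppose that $D(R)\to D(R/pR)$ is surjective for one such
$p$. We shall show that $R_\C$ is $D$-simple, contrary to hypothesis.

Let $r\in R_m\setminus pR_m$. By strong $F$-regularity, for some power $q$ of
$p$ there is an $(R/pR)^q$-linear endomorphism of $R/pR$ which sends the image of
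$r$ to $1$. This is a differential operator. Lift its component of degree $-m$ to
$P\in D(R)_{-m}$. Then $P(r)$ is a non-zero element of $A$. Thus no non-zero
element of $R_m\otimes\Q$ is killed by all of $D(R)_{-m}$. By linear algebra, the
same is true of $R_m\otimes\C$. Given a non-zero element of $R_\C$, apply this to
its component of highest degree $m$. Operators of degree $-m$ kill its other
components, and so some operator sends the element to $1$. Hence $R_\C$ is
$D$-simple.
\end{proof}

\section{\bf Surfaces and complete intersections}\label{s3}

Theorem \ref{main} says nothing about quadrics, which are $D$-simple, so we treat
them directly. The case of six variables is contained in \cite[Theorem 1.2]{JS}.
The polynomial $\delta$ below is the one which governs lifts of the Frobenius map
in \cite{Z} and \cite{JS}.

Let $f$ be one of the forms
$$x_1y_1+\dots+x_my_m\quad(m\geq3),\qquad
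x_1y_1+\dots+x_my_m+z^2\quad(m\geq2).$$
Let $S$ be the polynomial ring over $A$ in the $r\geq5$ variables of $f$. Fix an
odd prime $p\nmid N$, and put $\bar S:=S/pS$. For a power $q$ of $p$, let
$\mathfrak n^{[q]}$ be the ideal of $\bar S$ generated by the $q$-th powers of
the variables.

\begin{lem}\label{block}
For each $q=p^e$ with $e\geq1$, there exists $v\in\bar S$ such that
$fv\in\mathfrak n^{[q]}$ and $v\notin f\bar S+\mathfrak n^{[q]}$.
\end{lem}

\begin{proof}
For the first form, take $v=(x_1\cdots x_m)^{q-1}$. For the second, put
$l:=(q+1)/2$ and
$$\mu_i:=(x_2\cdots x_m)^{q-1}x_1^{q-l}(x_1y_1)^iz^{2(l-1-i)}\quad(0\leq i<l),
\qquad v:=\sum_{i=0}^{l-1}(-1)^i\mu_i.$$
Then $x_jv\in\mathfrak n^{[q]}$ for $j\geq2$, and
$$(x_1y_1+z^2)v=(x_2\cdots x_m)^{q-1}x_1^{q-l}\big(z^{2l}-(-x_1y_1)^l\big)
\in\mathfrak n^{[q]}.$$
Let $\lambda$ be the linear functional on $\bar S$ which sends $\mu_i$ to
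$(-1)^i$ and all other monomials to $0$. It kills $\mathfrak n^{[q]}$. If $\mu$
is a monomial, then either $f\mu$ involves none of the $\mu_i$, or it involves
exactly two consecutive ones, each with coefficient $1$. So $\lambda$ kills
$f\bar S$. However, $\lambda(v)=l\neq0$ in $\F_p$.
\end{proof}

\begin{prop}\label{quadric}
For $R=S/fS$, the map $D(R)\to D(R/pR)$ is not surjective.
\end{prop}

\begin{proof}
Let $\varphi$ be the endomorphism of the $A$-algebra $S$ which raises each
variable to the $p$-th power, and put $\delta:=(\varphi(f)-f^p)/p$. Let $w$ be
the product of the variables. Let $T:S\to\varphi(S)$ be the $\varphi(S)$-linear
map which sends $w^{p-1}$ to $1$, and sends the other monomials with all
exponents less than $p$ to $0$. Then $g\mapsto T(f^{p-1}g)$ induces an
$(R/pR)^p$-linear endomorphism of $R/pR$.

Suppose that this endomorphism lifts to $D(R)$. The lift is induced by an
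operator $P\in D(S)$ with $P(fS)\subseteq fS$. Choose $q=p^e$, with $e\geq1$, so
large that $P$ commutes modulo $p^2$ with the $pq$-th powers of the variables.
These powers generate a subring $\Lambda$ of $S/p^2S$ over which $S/p^2S$ is
free. Hence, modulo $p^2$, we can write
$$P=Tf^{p-1}+fB'+pB$$
with $B$ and $B'$ linear over $\Lambda$. For $g\in S$ we have
$$T(f^pg)=\varphi(f)T(g)-pT(\delta g)
=f^pT(g)+p\big(\delta T(g)-T(\delta g)\big).$$
Since $P(fg)\in fS$ and $R$ is torsion-free over $\Z$, it follows that
\begin{equation}\label{key}
\delta T(g)-T(\delta g)+B(fg)\in f\bar S\quad\text{for all }g\in\bar S.
\end{equation}

The monomial $(x_1y_1)^{p-1}$ occurs in $f^{p-1}$ with coefficient $1$. So there
is a monomial $h$ such that $T(f^{p-1}h)=1$.

Next, let $\mu$ be the third term of $f$, which is $x_3y_3$ or $z^2$. All
exponents of the monomial $(x_1y_1x_2y_2)^{p-1}\mu$ are less than $p$. Its
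coefficient in $pf^{p-1}\delta=f^{p-1}\varphi(f)-f^{2p-1}$ is
$-(2p-1)!/(p-1)!^2$, and this is divisible by $p$ exactly once. So there is a
form $h'\in\bar S$ such that $f^{p-1}\delta h'$ has degree $r(p-1)$ and
$T(f^{p-1}\delta h')=1$. The $\bar S^p$-linear map
$$\psi:\bar S\lra\bar S^p,\qquad g\longmapsto T(f^{p-1}h'g)$$
satisfies $\psi(\delta)=1$ and $\psi(f\bar S)\subseteq f^p\bar S^p$. For reasons
of degree, $\psi(1)=0$.

Let $v$ be as in Lemma \ref{block}, and take $g=f^{p-1}hv^p$ in (\ref{key}). Then
$fg\in\mathfrak n^{[pq]}$, and so $B(fg)\in\mathfrak n^{[pq]}$. We obtain
$$(\delta-u)v^p\in f\bar S+\mathfrak n^{[pq]},\qquad
\text{where }u:=T(\delta f^{p-1}h)\in\bar S^p.$$
Apply $\psi$. This shows that $v^p$ lies in the ideal of $\bar S^p$ generated by
$f^p$ and the $pq$-th powers of the variables. Therefore
$v\in f\bar S+\mathfrak n^{[q]}$, a contradiction.
\end{proof}

We return to the general $R$ of \S\ref{s1}. We shall need the following known
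positive result.

\begin{lem}\label{summand}
Let $G$ be a finitely generated $A$-algebra. Suppose that, for some ring $\cO$
of integers in a number field and some multiple $N'$ of $N$, the ring
$G\otimes\cO[1/N']$ is an $\cO[1/N']$-subalgebra and a direct summand of a
polynomial ring over $\cO[1/N']$. Then, for some $N''$, every module
$H^i_I(G[1/N''])$ has only finitely many associated primes.
\end{lem}

\begin{proof}
Choose a multiple $N''$ of $N'$ such that $\cO[1/N'']$ is \'etale over $\Z$. Then
$G[1/N'']$ is a direct summand of a smooth $\Z$-algebra. Finiteness holds for
smooth $\Z$-algebras by \cite{BBLSZ}, and it passes to direct summands by
\cite{NB}.
\end{proof}

\begin{thm}\label{class}
Suppose that $n=2$, or that $R_\C$ is a standard graded complete intersection.
The following statements are equivalent:
\begin{enumerate}
\item for some $N'$, every local cohomology module of the ring
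$(R\otimes_AR)[1/N']$, with respect to any ideal, has finitely many associated
primes;
\item $H^{n+1}_\Delta(R\otimes_AR)$ has no $p$-torsion for all but finitely many
$p$;
\item $D(R)\to D(R/pR)$ is surjective for infinitely many $p$;
\item $R_\C$ is isomorphic to a polynomial ring, to $\C[u,v]^\Gamma$ for a finite
subgroup $\Gamma$ of $\mathrm{SL}_2(\C)$, or to $\C[x,y,z,w]/(xy-zw)$.
\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (1) implies (2), and Lemma \ref{torsion} shows that (2) implies
(3).

Assume (4). The isomorphism can be defined over a number field, and so over some
$\cO[1/N']$. We may assume that $\Gamma$ is defined over this ring and that
$|\Gamma|$ is invertible in it. Over $\cO[1/N']$, each of the rings listed is a
direct summand of a polynomial ring, and hence so is its tensor square. Lemma
\ref{summand} gives (1).

Assume (3). By Theorem \ref{main}, $R_\C$ has rational singularities and is
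$D$-simple. A graded rational Gorenstein surface singularity has the form
$\C[u,v]^\Gamma$ (see \cite{P}), and this settles the case $n=2$.

So let $n\geq3$, and suppose that $R_\C$ is not a polynomial ring. Then $X$ is a
smooth non-linear complete intersection of dimension at least two, and it is Fano
because $a<0$. As $R_\C$ is $D$-simple, it has a non-zero operator of some degree
$j<0$. By (\ref{tau}), we have $H^0(X,\Sym^kT_X\otimes L^j)\neq0$ for some $k$,
and necessarily $k\geq1$. Hence $T_X$ is big (compare \cite{M}). Now a smooth
non-linear Fano complete intersection of dimension at least two with big tangent
bundle is a quadric hypersurface. For surfaces this is proved in \cite{M}; in
higher dimension it is \cite[Lemma 4.2]{SZ}, which builds on \cite{HLS}.

Suppose that this quadric involves at least five variables. Then, over some
$\cO[1/N']$, the ring $R$ becomes isomorphic to one of the rings $S/fS$ above.
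The presence of $p$-torsion in $H^{n+1}_\Delta(R\otimes_AR)$, for $p\nmid N'$, is
unaffected by this faithfully flat change of base. So Proposition \ref{quadric}
and Lemma \ref{torsion} contradict (3). The quadric therefore involves four
variables, and (4) holds.
\end{proof}

\begin{rmk}
For example, let $F\in\Z[x_0,\dots,x_n]$, with $n\geq2$, be any form of degree at
least three which defines a smooth complex projective hypersurface. Then the top
local cohomology module
$$H^{n+1}_{(x_0-y_0,\dots,x_n-y_n)}\big(\Z[x,y]/(F(x),F(y))\big)$$
has $p$-torsion for all but finitely many $p$.
\end{rmk}

\begin{rmk}
Our results stop short of a classification of all singularities. We do not know
whether, for every $R$ as in \S\ref{s1}, condition (2) of Theorem \ref{class}
forces $R_\C$ to be a finite quotient of a toric ring. Theorem \ref{main} reduces
this question to the $D$-simple rational case. Our proofs also make essential use
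of the grading.
\end{rmk}

\section{\bf Symmetric algebras of bundles of rank two}\label{s4}

In this section we change notation. We keep $A=\Z[1/N]$, but $N\geq1$ is now
arbitrary. Let $\mathcal W$ be a vector bundle of rank two on $\PP:=\PP^m_A$,
where $m\geq2$. Put
$$R_0:=A[X_0,\dots,X_m],\qquad M:=\bigoplus_{j\in\Z}H^0(\PP,\mathcal W(j)),
\qquad R:=\Sym_{R_0}M.$$
Then $R$ is standard graded over $R_0$. Let $I:=(X_0,\dots,X_m)R_+$. For $m=2$
and $\mathcal W=T_\PP(-1)$, the ring $R$ is the one studied in \cite{Si} and
\cite[\S2]{KS}.

Fix a prime $p\nmid N$, and put
$$\mathcal H:=\mathcal Hom\big(\Sym^{2p-2}\mathcal W,(\det\mathcal W)^{p-1}\big).$$
Modulo $p$, the quotient of $\Sym\mathcal W$ by the $p$-th powers of the local
sections of $\mathcal W$ has $(\det\mathcal W)^{p-1}$ as its component of degree
$2p-2$. The quotient map is a section $\kappa$ of $\mathcal H$ over $\PP_{\F_p}$.
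It satisfies $\kappa(x^{p-1}y^{p-1})=(x\wedge y)^{p-1}$ for \emph{every} local
basis $x,y$.

\begin{lem}\label{split}
If $\kappa$ lifts to a section $\sigma\in H^0(\PP,\mathcal H)$, then
$\mathcal W$ is a direct sum of line bundles over $\overline\Q$.
\end{lem}

\begin{proof}
For $z\in\PP(\overline\Q)$, regard $\sigma_z$ as the binary form
$v\mapsto\sigma_z(v^{2p-2})$ on $\mathcal W_z$. We claim that no zero of
$\sigma_z$ has multiplicity $p$ or more; in particular, $\sigma_z\neq0$.

Choose a valuation ring $V$ of $\overline\Q$ lying over $\Z_{(p)}$. The point $z$
extends to a $V$-point of $\PP$. Any line in $\mathcal W_z$ is spanned by a
vector $x$ which is part of a basis $x,y$ of the corresponding free $V$-module.
If this line were a zero of multiplicity at least $p$, we should have
$\sigma_z(x^{p-1}y^{p-1})=0$. But this element reduces to
$\kappa(x^{p-1}y^{p-1})\neq0$. The claim follows.

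From now on we work over $\overline\Q$. Let $Z$ be the reduced zero divisor of
$\sigma$ in the bundle of lines in $\mathcal W$. It is finite and flat over
$\PP$. We shall show that $Z\to\PP$ has a section. If all the $\sigma_z$ have the
same number of distinct zeros, this is clear, for then $Z$ is \'etale over the
simply connected variety $\PP$.

The bundle $\mathcal H$ is associated with a $\mathrm{PGL}_2$-torsor. So each
$\mathrm{SL}_2$-invariant polynomial in the coefficients of $\sigma_z$ is a
regular function of $z\in\PP$, and hence is constant. Suppose that, for some $z$,
all zeros of $\sigma_z$ have multiplicity less than $p-1$. Then $\sigma_z$ is
stable, and its orbit is determined by its invariants. Thus all the forms
$\sigma_z$ are equivalent, and they have the same number of distinct zeros.

Otherwise, every $\sigma_z$ has one or two zeros of multiplicity exactly $p-1$.
If there are two for general $z$, then every $\sigma_z$ is the $(p-1)$-th power
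of a quadratic form, and by the claim it has exactly two distinct zeros. If there
is one for general $z$, then the closure of the set of these zeros is finite and
birational over $\PP$, and so it is a section.

In all cases $\mathcal W$ is an extension of one line bundle by another. Since
$m\geq2$, the extension splits.
\end{proof}

\begin{thm}\label{bundle}\hfill
\begin{enumerate}
\item[(i)] If $\mathcal W$ does not split over $\overline\Q$, then $H^3_I(R)$ has
non-zero $p$-torsion for every prime $p\nmid N$, and so has infinitely many
associated primes.
\item[(ii)] If $\mathcal W$ splits over $\overline\Q$, then, for some $N'$, every
local cohomology module of $R[1/N']$ has only finitely many associated primes.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\pi:Y=\Proj_\PP\Sym\mathcal W\to\PP$. The scheme $\Spec R\setminus V(I)$
is a $\mathbb G_m^2$-torsor over $Y$, and
$$H^3_I(R)\cong\bigoplus_{k,j\in\Z}H^2\big(Y,\cO_Y(k)\otimes\pi^*\cO_\PP(j)\big).$$
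Write $\det\mathcal W\cong\cO_\PP(c)$. We have $\pi_*\cO_Y(-2p)=0$ and
$$R^1\pi_*\cO_Y(-2p)\cong(\Sym^{2p-2}\mathcal W\otimes\det\mathcal W)^\vee.$$
Hence the summand with $(k,j)=(-2p,pc)$ is $H^1(\PP,\mathcal H)$. By Lemma
\ref{split}, $\kappa$ does not lift. Its image under the connecting homomorphism
of $0\to\mathcal H\xrightarrow{p}\mathcal H\to\mathcal H/p\mathcal H\to0$ is
therefore a non-zero element of $H^1(\PP,\mathcal H)$ killed by $p$.

(ii) The splitting is defined over some $\cO[1/N']$. Over this ring $M$ becomes
free, and $R$ becomes a polynomial ring. Now apply Lemma \ref{summand}.
\end{proof}

\end{document}
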